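\documentclass[12pt, leqno, oneside]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\aut{\operatorname{Aut}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}

\title[Serre problem for non-hyperbolic Reinhardt domains]
{A short solution of the Serre problem for non-hyperbolic Reinhardt domains in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kosi\'nski's classification of the non-hyperbolic pseudoconvex Reinhardt domains in $\CC^2$ that occur as fibers of non-Stein bundles over Stein manifolds. It uses no earlier result on the Serre problem and no earlier classification of automorphism groups of Reinhardt domains. One gluing formula gives all the positive cases, and one application of the maximum principle gives all the negative ones.
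\end{abstract}
\maketitle

\section{Statement of result}

As in \cite{PZ}, we write $D\in\mathfrak S$ when every holomorphic fiber bundle with fiber $D$ over a Stein manifold has a Stein total space. Serre asked in 1953 whether every Stein fiber has this property. It fails for $\CC^2$ (Skoda \cite{Sko}; see also Demailly \cite{Dem1,Dem2}) and for some bounded Reinhardt domains (Coeur\'e and Loeb \cite{CL}). Pflug and Zwonek \cite{PZ} decided it for all hyperbolic pseudoconvex Reinhardt domains in $\CC^2$. A simpler proof of their result, and versions in higher dimension, are due to Oeljeklaus and Zaffran \cite{OZ,Zaf}.

The remaining pseudoconvex Reinhardt domains in $\CC^2$ were treated by Kosi\'nski. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[\cite{Kos3}]\label{main}
For a non-hyperbolic pseudoconvex Reinhardt domain $D\subset\CC^2$ the following are equivalent:
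\begin{enumerate}[(a)]
\item $D\notin\mathfrak S$;
\item either $D\supset\CC_*^2$, or $D$ is algebraically equivalent to
$$D_\alpha^*:=\{(z,w)\in\CC_*^2:\ |z||w|^\alpha<1\}$$
for a real quadratic irrational $\alpha$, that is, for $\alpha=p\pm\sqrt q$ with $p,q\in\mathbb Q$, $q>0$, $\sqrt q\notin\mathbb Q$.
\end{enumerate}
\end{theorem}

The proof in \cite{Kos3} is the only one known to us. Its positive part rests on the descriptions of automorphisms and proper maps of Reinhardt domains in \cite{EZ,Kos1,Kos2,Kru,Shi1}, on Stehl\'e's criterion and covering lemma \cite{Ste}, and on Mok's theorem on one-dimensional fibers \cite{Mok}. Its negative part quotes \cite{Sko} and \cite{Zaf}, and outlines an adaptation of \cite{Dem2} to $\CC\times\CC_*$.

None of these results is needed here. Apart from textbook material, we use only the four facts listed at the start of Section~\ref{prel}. In particular, Skoda's theorem that $\CC^2\notin\mathfrak S$ is reproved along the way. Ideas taken from earlier work are credited where they appear.

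\section{Preliminaries}\label{prel}

We put $\CC_*=\CC\setminus\{0\}$. For $A=(A_{jk})\in GL_2(\ZZ)$ let
$$\varphi_A(z,w)=(z^{A_{11}}w^{A_{12}},\,z^{A_{21}}w^{A_{22}}).$$
An \emph{algebraic equivalence} is a biholomorphism given by some $\varphi_A$ followed by multiplication of the coordinates by constants. An \emph{entire curve} is a non-constant holomorphic map defined on $\CC$. By Liouville's theorem, a bounded plurisubharmonic (psh) function is constant along every entire curve.

Let $D\subset\CC^2$ be a pseudoconvex Reinhardt domain and put $\log D=\{\xi\in\RR^2:(e^{\xi_1},e^{\xi_2})\in D\}$. We use the following facts; for the first two see \cite{JP}.
\begin{enumerate}
\item[(F1)] The set $\log D$ is convex. If $D$ meets $\{z=0\}$, then $(tz,w)\in D$ whenever $(z,w)\in D$ and $|t|\le1$; similarly for $w$. Hence $D$ is determined by $\log D$ and by the axes that it meets.
\item[(F2)] A holomorphic function on $D$ has a unique, absolutely convergent Laurent expansion in the monomials that are holomorphic on $D$.
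\item[(F3)] Kobayashi, Carath\'eodory and Brody hyperbolicity coincide for $D$ \cite{Zwo}. Thus ``non-hyperbolic'' means that $D$ contains an entire curve.
\item[(F4)] A complex manifold with a continuous strictly psh exhaustion function is Stein \cite{Nar}.
\end{enumerate}

The convex set $\log D$ is a half-plane or a strip, or contains no line, or equals $\RR^2$. Sections~\ref{lines} and~\ref{nolines} prove the positive results for the first two classes. Section~\ref{neg} constructs the non-Stein bundles, and Section~\ref{end} collects the cases.

All positive results come from the next theorem. For $u_2=0$ it is Stehl\'e's criterion \cite{Ste,Mok} for continuous functions. Gluing by maxima goes back to Stehl\'e, and a construction in two stages appears in \cite{Kos3} for the fiber $\{|zw|<1\}$. A convex function $\kappa$ will let us glue over all charts at once.

\begin{theorem}\label{crit}
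Let $D\subset\CC^n$ be a domain, and let $u_1,u_2:D\to[0,\infty)$ be continuous psh functions whose sum is an exhaustion. Suppose that for every $\Phi\in\aut(D)$
\begin{enumerate}
\item[(S1)] $u_1\circ\Phi-u_1$ is bounded above on $D$;
\item[(S2)] $u_2\circ\Phi-u_2$ is bounded above on each set $\{u_1\le c\}$.
\end{enumerate}
Then $D\in\mathfrak S$.
\end{theorem}

\begin{proof}
Put $u_3=\|\cdot\|^2$, $s_0=0$ and $s_k=u_1+\dots+u_k$. For $k=1,2,3$ and $c\ge0$ we have
$$N_{k,c}(\Phi):=\sup\{u_j(\Phi(x))-u_j(x):\ j\le k,\ s_{k-1}(x)\le c\}<\infty;$$
for $k=3$ this holds by compactness.

\emph{Uniformity.} With the topology of locally uniform convergence of maps and their inverses, $\aut(D)$ is a completely metrizable group, and $N_{k,c}$ is lower semicontinuous on it. By Baire's theorem, $N_{k,c}\le C$ on a non-empty open set $O$, for some $C>0$. For $\Phi\in O$ and any $\Psi\in\aut(D)$,
$$N_{k,c}(\Psi\circ\Phi)\le N_{k,c+2C}(\Psi)+C.$$
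So $N_{k,c}$ is bounded above on each translate of $O$, hence on each compact subset of $\aut(D)$.

\emph{Gluing.} Let $\pi:E\to B$ be a bundle with fiber $D$ and Stein base. Take a locally finite cover of $B$ by open sets $U_i\Subset B$ such that $E$ is trivial near $\overline U_i$, with fiber coordinate $p_i:\pi^{-1}(\overline U_i)\to D$. Choose $\chi_i\in C_c^\infty(U_i)$ with $\chi_i\ge0$ and $\max_i\chi_i\equiv1$. Choose a smooth strictly psh exhaustion $\rho\ge0$ of $B$ such that every $\rho+\chi_i$ is psh; it suffices to compose a given one with a rapidly increasing convex function. We regard $\rho$ and $\chi_i$ as functions on $E$.

Starting from $V_0=0$, we construct continuous psh functions $V_1,V_2,V_3$ on $E$ with $V_k\ge s_k\circ p_i$ over every $U_i$. Given $V_{k-1}$, put $W=V_{k-1}+\rho$ and
$$M(t)=\sup_{i,j}\ \sup\{u_k(p_i(e))-u_k(p_j(e)):\ \pi(e)\in U_i\cap U_j,\ W(e)\le t\}.$$
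The condition $W\le t$ implies $\rho\le t$ and $s_{k-1}\circ p_j\le t$. The first inequality leaves finitely many pairs $(i,j)$, and their transition automorphisms over $\overline U_i\cap\overline U_j$ form a compact subset of $\aut(D)$. By the first step, $M(t)<\infty$.

Since $M$ is non-decreasing, $\kappa(t)=\int_0^t\max\{1,M(s)\}\,ds$ is convex and increasing on $[0,\infty)$. It satisfies $\kappa(t)\ge t$ and $\kappa(t+1)\ge\kappa(t)+M(t)$. Define
\begin{equation}\label{glue}
V_k(e)=\max_{i:\ \pi(e)\in U_i}\Big[u_k(p_i(e))+\kappa\big(W(e)+\chi_i(e)\big)\Big].
\end{equation}
The $i$th term is continuous, psh and at least $s_k\circ p_i$. A term with $\chi_i(e)=0$ does not exceed a term with $\chi_j(e)=1$. Near a point $e_0$ we may therefore restrict the maximum to the finitely many $i$ with $\pi(e_0)\in\operatorname{supp}\chi_i$, and these terms are defined near $e_0$. Thus $V_k$ is continuous and psh.

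The function $V_3+\rho$ is an exhaustion of $E$, since it dominates $s_2\circ p_i+\rho$ over $U_i$. Locally it is a finite maximum of functions of the form $\|p_i\|^2+\rho+(\text{psh})$, so it is strictly psh. By (F4), $E$ is Stein.
\end{proof}

\section{Rational and irrational cases}\label{lines}

Suppose that $\log D=\{c_0<a_1\xi_1+a_2\xi_2<c_1\}$, where $(a_1,a_2)\ne0$ and $-\infty\le c_0<c_1<\infty$. By (F1), if the $j$th coordinate vanishes somewhere on $D$, then either $a_j=0$, or $a_j>0$ and $c_0=-\infty$. Order the coordinates so that $a_1\ne0$. If also $a_2\ne0$, order them so that $D$ meets $\{z=0\}$ whenever it meets $\{w=0\}$. After inverting $z$ if $a_1<0$, and rescaling $z$, we obtain
\begin{equation}\label{normal}
D=\{(z,w)\in\CC\times X:\ \sigma(z,w)\in J\},\qquad\sigma=|z||w|^\alpha.
\end{equation}
Here $J$ is $[0,1)$ or $(r,1)$ with $0\le r<1$, and one of the following holds:
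\begin{enumerate}[(i)]
\item $X=\CC_*$;
\item $X=\CC$, $\alpha>0$ and $J=[0,1)$;
\item $X=\CC$ and $\alpha=0$, so that $\sigma=|z|$.
\end{enumerate}
The function $\sigma$ is bounded and psh on $D$. It is invariant under the flow
$$g_t(z,w)=(e^{-\alpha t}z,\,e^tw),\qquad t\in\CC.$$
Put $D'=D\cap\CC_*^2$.

The automorphisms of these domains are known, and the use of Liouville's theorem along the orbits of $g_t$ comes from their study; see \cite{Shi2,EZ,Kos1}. We need only the next two lemmas.

\begin{lemma}\label{flow}
In cases \textup{(i)} and \textup{(ii)}, for each $\Phi\in\aut(D)$ there is a real $\mu\ne0$ such that $\Phi\circ g_t=g_{\mu t}\circ\Phi$ for all $t\in\CC$.
\end{lemma}

\begin{proof}
Here $D'=\{\sigma>0\}$. If $\gamma:\CC\to D$ is holomorphic and $\gamma(0)=y\in D'$, then $\sigma\circ\gamma$ is a positive constant. So $\gamma=(y_1e^{\eta},y_2e^{\tau})$ with entire $\eta,\tau$ vanishing at $0$, and $\re(\eta+\alpha\tau)=0$. Hence $\gamma(t)=g_{\tau(t)}(y)$ for a unique entire $\tau$ with $\tau(0)=0$.

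For $x$ in the connected dense open set $D'\cap\Phi^{-1}(D')$ this gives $\Phi(g_tx)=g_{\tau(t)}\Phi(x)$. The same argument for $\Phi^{-1}$ provides an entire inverse of $\tau$. So $\tau(t)=\mu(x)t$ with $\mu(x)\neq0$, and
$$\Phi_2(g_tx)=e^{\mu(x)t}\,\Phi_2(x).$$
Differentiation at $t=0$ shows that $\mu$ is holomorphic. For imaginary $t$ the point $g_tx$ stays on a torus, so the left side is bounded and $\mu(x)$ is real. Therefore $\mu$ is constant.
\end{proof}

Define a continuous psh function $u_1\ge0$ on $D$ by
$$u_1=-\log(1-\sigma)+\begin{cases}0,&J=[0,1),\\ -\log\sigma,&J=(0,1),\\ -\log(1-r/\sigma),&J=(r,1),\ r>0.\end{cases}$$

\begin{lemma}\label{unit}
Suppose that $D$ is not $D_\alpha^*$ with $\alpha$ a quadratic irrational. Then every $\Phi\in\aut(D)$ satisfies \textup{(S1)}, and in cases \textup{(i)} and \textup{(ii)} it has $\mu=\pm1$.
\end{lemma}

\begin{proof}
\emph{Rational case.} Write $\alpha=p/q$ in lowest terms, with $q\ge1$, and put $m=z^qw^p$. Then $|m|=\sigma^q$, and $\Delta=m(D)$ is the unit disc, the punctured disc or an annulus. The bounded function $m\circ\Phi$ is constant on the orbits of $g_t$. The flow multiplies $z^jw^k$ by $e^{(k-\alpha j)t}$, so the Laurent series of $m\circ\Phi$ contains only powers of $m$. Thus $m\circ\Phi=f\circ m$ with $f$ holomorphic on $\Delta$. The same holds for $\Phi^{-1}$, so $f\in\aut(\Delta)$.

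If $\Delta$ is the disc, then $(1-|\zeta|)/(1-|f(\zeta)|)$ is bounded, and (S1) follows from $1-\sigma\le1-\sigma^q\le q(1-\sigma)$. Otherwise $f$ is a rotation or an inversion of the annulus. Then $\sigma\circ\Phi$ is $\sigma$ or $r/\sigma$, and $u_1\circ\Phi=u_1$. Finally, every point of $D'$ has stabilizer $2\pi iq\ZZ$ under the flow. In cases (i) and (ii) multiplication by $\mu$ maps this group onto itself, so $\mu=\pm1$.

\emph{Irrational case.} Now the numbers $k-\alpha j$ are pairwise distinct. By Lemma~\ref{flow} and (F2), each component of $\Phi$ and of $\Phi^{-1}$ is a constant times a monomial. So $\Phi$ is an algebraic equivalence, with a matrix $A\in GL_2(\ZZ)$. The induced affine map of $\log D$ preserves the direction of its lines. Hence, for some real $\nu$ and some $C>0$,
$$(1,\alpha)A=\nu\,(1,\alpha),\qquad \sigma\circ\Phi=C\sigma^\nu\ \text{ on }D'.$$
We check that $\nu=\pm1$.
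\begin{itemize}
\item If $J=(r,1)$ with $r>0$, this holds because $s\mapsto\nu s+\log C$ maps the bounded interval $(\log r,0)$ onto itself.
\item If $J=[0,1)$, then $\Phi$ permutes the one or two axes that form $D\setminus D'$. So $\Phi\circ\Phi$ maps $D\cap\{z=0\}$ onto itself, and its second component does not involve $z$. Thus $A^2$ is triangular, and its eigenvalue $\nu^2$ equals $1$.
\item If $J=(0,1)$, then $D=D_\alpha^*$, so $\alpha$ is not quadratic. But $\nu=A_{11}+\alpha A_{21}$ is a root of $t^2-(\operatorname{Tr}A)t\pm1$. Hence $A_{21}=0$, and $\nu$ is an integer dividing $1$.
\end{itemize}
As $\alpha$ is irrational, $(1,\alpha)(A-\nu I)=0$ now gives $A=\nu I$, and so $\mu=\nu=\pm1$. Moreover $s\mapsto Cs^\nu$ maps $J\setminus\{0\}$ onto itself. Again $\sigma\circ\Phi$ is $\sigma$ or $r/\sigma$, and $u_1\circ\Phi=u_1$.
\end{proof}

\begin{theorem}\label{thlines}
A domain of the form \eqref{normal} belongs to $\mathfrak S$ unless it is $D_\alpha^*$ with $\alpha$ a quadratic irrational.
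\end{theorem}

\begin{proof}
In cases (i), (ii), (iii), let $u_2$ be respectively
$$\big|\log|w|\big|,\qquad\max\{0,\ \log|w|,\ \alpha^{-1}\log|z|\},\qquad\log^+|w|.$$
Then $u_1+u_2$ is an exhaustion. By Theorem~\ref{crit} and Lemma~\ref{unit}, only (S2) remains to be checked.

In case (iii) we have $m=z$, so $\Phi$ permutes the lines $\{z\}\times\CC$. Hence $\Phi_2=a(z)w+b(z)$ with $a,b$ holomorphic on $\Delta$. This gives (S2), because $u_1\le c$ confines $z$ to a compact subset of $\Delta$.

In cases (i) and (ii), the set $K=\{u_1\le c,\ u_2=0\}$ is compact. Every $x=(z,w)$ with $u_1(x)\le c$ equals $g_ty$ for some $y\in K$ and some real $t$ with $|t|=u_2(x)$. Indeed, in case (i) take $t=\log|w|$. In case (ii) take $t=\log|w|$ if $|w|>1$, take $t=-\alpha^{-1}\log|z|$ if $|z|>1$, and take $t=0$ otherwise. Since $u_2\circ g_{\pm t}\le u_2+|t|$ on $D$,
\[u_2(\Phi(x))=u_2(g_{\pm t}\Phi(y))\le u_2(x)+\max_K\,u_2\circ\Phi.\qedhere\]
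\end{proof}

\section{The case when $\log D$ contains no line}\label{nolines}

The invariant function $\sigma$ below plays the same role in \cite{PZ,Kos3}. There its invariance is read off from a list of automorphisms; here it comes from the argument of the Schwarz lemma.

\begin{theorem}\label{thnolines}
Let $D\subset\CC^2$ be a non-hyperbolic pseudoconvex Reinhardt domain. If $\log D$ contains no line, then $D\in\mathfrak S$.
\end{theorem}

\begin{proof}
Two independent linear forms $a_1\xi_1+a_2\xi_2$ are bounded above on $\log D$. By (F1), $a_j\ge0$ if the $j$th coordinate vanishes somewhere on $D$. The two functions $|z|^{a_1}|w|^{a_2}$ are therefore bounded and psh on $D$, and so constant on entire curves. On $\CC_*^2$ they determine $|z|$ and $|w|$. Hence every entire curve in $D$ lies in an axis.

By (F3) there is such a curve, say in $\{z=0\}$. Picard's theorem and rotation invariance show that $Z:=D\cap\{z=0\}$ equals $\{0\}\times X$, where $X$ is $\CC$ or $\CC_*$. By (F1), $D$ is a Hartogs domain:
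$$D=\{(z,w)\in\CC\times X:\ \sigma(z,w)<1\},\qquad\sigma=|z|e^{h(w)}.$$
The function $h$ is radial, and subharmonic by pseudoconvexity. In particular $\sigma$ is continuous and psh on $\CC\times X$. As $\log D$ contains no line, the convex function $s\mapsto h(e^s)$ is finite and not affine. We claim:

\smallskip
(\dag) \emph{If $\Phi\in\aut(D)$ and $\Phi(Z)=Z$, then $\sigma\circ\Phi=\sigma$, and $\Phi_2(z,w)=f(w)$ for some $f\in\aut(X)$.}
\smallskip

Write $\Phi_1=z\,a(z,w)$, with $a$ holomorphic and nowhere zero. For fixed $w\ne0$, the function $\log|a|+h\circ\Phi_2$ is subharmonic on the disc $|z|<e^{-h(w)}$ and is less than $-\log|z|$. By the maximum principle it is at most $h(w)$. So $\sigma\circ\Phi\le\sigma$. The same inequality for $\Phi^{-1}$ gives equality, that is,
$$h(\Phi_2(z,w))=h(w)-\log|a(z,w)|.$$
For $w\ne0$ the right side is harmonic in $z$. Consequently, wherever $w\,\partial\Phi_2/\partial z\ne0$, the function $h$ is harmonic near $\Phi_2(z,w)$. Choose $R>0$ such that $h(e^s)$ is not affine in any neighborhood of $\log R$. Then $w\,\partial\Phi_2/\partial z$ vanishes on the non-empty real hypersurface $\{|\Phi_2|=R\}$, hence identically. Thus $\Phi_2(z,w)=\Phi_2(0,w)$, which proves (\dag).

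Suppose first that $h$ is finite on $X$. Then $Z$ is the union of all entire curves in $D$, so (\dag) applies to every automorphism. Put $u_1=-\log(1-\sigma)$. Put $u_2=\log^+|w|$ if $X=\CC$, and $u_2=\big|\log|w|\big|$ if $X=\CC_*$. The sum is an exhaustion. Since $f(w)$ is $bw+b'$ or $bw^{\pm1}$ respectively, Theorem~\ref{crit} applies.

Otherwise $X=\CC$ and $h(0)=-\infty$. Then the entire curves fill both axes, so the subgroup $G\subset\aut(D)$ preserving each axis has index at most two. By (\dag), applied with both orders of the variables, the elements of $G$ are diagonal linear maps. So the psh exhaustion
$$u=-\log(1-\sigma)+\log^+\|(z,w)\|$$
satisfies (S1) for all $\Phi\in G$. If $G=\aut(D)$, put $u_1=u$. If not, fix $\Psi\in\aut(D)\setminus G$ and put $u_1=u+u\circ\Psi$. For any $\Phi\in\aut(D)$, one of the maps $\Phi$, $\Psi\circ\Phi$ lies in $G$ and the other in $G\Psi$, so $u_1$ satisfies (S1). Theorem~\ref{crit} applies with $u_2=0$.
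\end{proof}

\begin{remark}
The paper \cite{Kos3} also lists the non-hyperbolic domains with non-compact automorphism group. We neither use nor reprove that list. The version cited here omits from it the domain $\{|z|<e^{-|w|^2}\}$, which has the automorphisms $(z,w)\mapsto(ze^{-2\bar bw-|b|^2},w+b)$, $b\in\CC$. This domain is covered by Theorem~\ref{thnolines}, and was already shown to lie in $\mathfrak S$ in \cite{PZ}.
\end{remark}

\section{$D_\alpha^*$, $\CC_*^2$, $\CC\times\CC_*$ and $\CC^2$}\label{neg}

As in \cite{CL,PZ,OZ,Zaf}, our bundles are suspensions of a single automorphism. Coeur\'e and Loeb contradict Steinness with a family of analytic discs. We follow their idea, but use annuli obtained by rescaling one invariant curve. This also works for automorphisms that are not monomial.

\begin{lemma}\label{obstr}
Let $D$ be a domain, $\phi\in\aut(D)$, $\lambda>1$ and $c\ge0$. Put $U=\CC$ if $c=0$, and $U=\{\im\zeta>0\}$ if $c>0$. Let $\psi:U\to D$ be holomorphic, with
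$$\psi(\lambda\zeta)=\phi(\psi(\zeta)).$$
If $\psi(\{c\le\im\zeta\le\lambda c\})$ is relatively compact in $D$ and $\psi(\{\im\zeta>c\})$ is not, then $D\notin\mathfrak S$.
\end{lemma}

\begin{proof}
Let $P=\CC\setminus\{it:t\le0\}$. The quotient $E$ of $P\times D$ by the group generated by $(\zeta,x)\mapsto(\lambda\zeta,\phi(x))$ is a bundle with fiber $D$ over the annulus $P/\lambda^\ZZ$. Suppose that $E$ is Stein, and lift a continuous psh exhaustion of $E$ to a function $u$ on $P\times D$. By hypothesis there is a constant $C$ such that
\begin{equation}\label{bound}
u(\zeta,\psi(\xi))\le C\quad\text{if}\quad 1\le|\zeta|\le\lambda,\ \ \im\zeta\ge0,\ \ c\le\im\xi\le\lambda c.
\end{equation}

For $R>c$, the function $u(\zeta,\psi(R\zeta))$ is subharmonic near the sector
$$S_R=\{\zeta\ne0:\ \im(R\zeta)\ge c|\zeta|\}$$
and invariant under $\zeta\mapsto\lambda\zeta$. It descends to the compact annulus $S_R/\lambda^\ZZ$, so it attains its maximum on $S_R$ at a boundary point with $1\le|\zeta|\le\lambda$. At such a point $\im(R\zeta)=c|\zeta|\in[c,\lambda c]$. By \eqref{bound}, the maximum is at most $C$.

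Given $\xi$ with $\im\xi>c$, take $R=|\xi|$ and $\zeta=\xi/|\xi|\in S_R$. We get $u(\xi/|\xi|,\psi(\xi))\le C$. If $\Gamma$ denotes the closed upper unit half-circle, then $\Gamma\times D$ embeds as a closed subset of $E$, so $\{u\le C\}\cap(\Gamma\times D)$ is compact. Hence $\psi(\{\im\xi>c\})$ is relatively compact in $D$, a contradiction.
\end{proof}

\begin{theorem}\label{thneg}
The domains $\CC_*^2$, $\CC\times\CC_*$ and $\CC^2$ do not belong to $\mathfrak S$. Neither does $D_\alpha^*$ when $\alpha$ is a real quadratic irrational.
\end{theorem}

\begin{proof}
\emph{The domains $D_\alpha^*$ and $\CC_*^2$.} As in \cite{Kos3}, the automorphism comes from Pell's equation. Let $n_2\alpha^2+n_1\alpha+n_0=0$ with integers $n_j$ and $n_2\ne0$. Put $\delta=|2n_2\alpha+n_1|$ and $\Lambda=\ZZ+\alpha\ZZ$. Then $\delta\Lambda\subset\Lambda$, and $\delta^2$ is a positive integer that is not a square. Choose positive integers $k,l$ with $k^2-\delta^2l^2=1$, and put $\lambda=k+l\delta>1$. Since $\lambda^{-1}=k-l\delta$, we have $\lambda\Lambda=\Lambda$. So
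$$(1,\alpha)A=\lambda\,(1,\alpha)\quad\text{for some }A\in GL_2(\ZZ),$$
and $\phi=\varphi_A$ is an automorphism of both $D_\alpha^*$ and $\CC_*^2$.

The eigenvalue $\lambda$ of $A$ is simple, as the other one is $\pm1/\lambda$. Hence there is $v\in\RR^2$ with $Av=\lambda v$ and $v_1+\alpha v_2=1$. The map
$$\psi(\zeta)=(e^{iv_1\zeta},e^{iv_2\zeta})$$
satisfies $\psi(\lambda\zeta)=\phi(\psi(\zeta))$ and $(\log|\psi_1|,\log|\psi_2|)=-(\im\zeta)\,v$. It therefore sends the upper half-plane into $D_\alpha^*$, and Lemma~\ref{obstr} applies to both domains with $c=1$.

\emph{The domains $\CC^2$ and $\CC\times\CC_*$.} Consider the automorphism
$$\phi(z,w)=\big(w,\ \tfrac12(z+w+\sin w)\big)$$
of $\CC^2$. It maps the real square $Q=[-\pi,\pi]^2$ into itself, because $w+\sin w$ is increasing on $\RR$. Its derivative at the fixed point $0$ has the eigenvalue $\lambda=(1+\sqrt3)/2$, with eigenvector $(1,\lambda)$.

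We parametrize the unstable curve by Poincar\'e's method \cite{Poi}. Put
$$\psi^0(\zeta)=(\zeta,\lambda\zeta),\qquad\psi^{n+1}(\zeta)=\phi(\psi^n(\zeta/\lambda)).$$
Then $\psi^1(\zeta)-\psi^0(\zeta)=(0,\frac12(\sin\zeta-\zeta))$. In the maximum norm, $\phi$ is $2$-Lipschitz on the unit bidisc, and $2/\lambda^3<4/5$. For $|\zeta|\le1/4$, induction gives
$$\|\psi^n(\zeta)\|\le\lambda|\zeta|+5|\zeta|^3<1,\qquad\|\psi^{n+1}(\zeta)-\psi^n(\zeta)\|\le(4/5)^n|\zeta|^3.$$
So $(\psi^n)$ converges uniformly near $0$ and, by the recursion, locally uniformly on $\CC$. The limit $\psi$ satisfies $\psi'(0)=(1,\lambda)$ and $\psi(\lambda\zeta)=\phi(\psi(\zeta))$.

The map $\psi$ is real on $\RR$ and sends $[-1/4,1/4]$ into $Q$. The functional equation then gives $\psi(\RR)\subset Q$. On the other hand, $\im\psi$ is unbounded on the upper half-plane; otherwise it would be bounded on $\CC$ by reflection, and $\psi$ would be constant. Lemma~\ref{obstr} with $c=0$ shows that $\CC^2\notin\mathfrak S$.

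Finally, $\phi$ commutes with translation by $(2\pi,2\pi)$. The quotient map for this translation is
$$\Pi:\CC^2\to\CC\times\CC_*,\qquad\Pi(z,w)=(z-w,\,e^{iw}),$$
so $\phi$ descends to an automorphism of $\CC\times\CC_*$. Both $\im z$ and $\im w$ are bounded on the preimage under $\Pi$ of any compact set. Hence Lemma~\ref{obstr} with $c=0$ applies to $\Pi\circ\psi$ as well.
\end{proof}

\section{Proof of the main theorem}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Membership in $\mathfrak S$ is invariant under biholomorphisms. If $D\supset\CC_*^2$, then by (F1) it is $\CC_*^2$, $\CC\times\CC_*$ or $\CC^2$, up to the order of the coordinates. So (b) implies (a) by Theorem~\ref{thneg}.

If (b) fails, then $\log D\ne\RR^2$. When $\log D$ contains a line, it is a half-plane or a strip, and $D\in\mathfrak S$ by Theorem~\ref{thlines}. When it contains no line, $D\in\mathfrak S$ by Theorem~\ref{thnolines}.
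\end{proof}

\begin{thebibliography}{Coe-Loeb}
\bibitem[Coe-Loeb]{CL} \textsc{G.~Coeur\'e and J.-J.~Loeb}, \textit{A counterexample to the Serre problem with a bounded domain of $\CC^2$ as fiber}, Ann. of Math. \textbf{122} (1985), 329--334.
\bibitem[Dem1]{Dem1} \textsc{J.-P.~Demailly}, \textit{Diff\'erents exemples de fibr\'es holomorphes non de Stein}, S\'eminaire Lelong--Skoda 1976/77, Lecture Notes in Math. 694, Springer, 15--41.
\bibitem[Dem2]{Dem2} \textsc{J.-P.~Demailly}, \textit{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\CC^2$ au-dessus du disque ou du plan}, S\'eminaire Lelong--Dolbeault--Skoda 1983/84, Lecture Notes in Math. 1198, Springer, 88--97.
\bibitem[Edi-Zwo]{EZ} \textsc{A.~Edigarian and W.~Zwonek}, \textit{Proper holomorphic mappings in some class of unbounded domains}, Kodai Math. J. \textbf{22} (1999), 305--312.
\bibitem[Jar-Pfl]{JP} \textsc{M.~Jarnicki and P.~Pflug}, \textit{First Steps in Several Complex Variables: Reinhardt Domains}, European Mathematical Society, Z\"urich, 2008.
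\bibitem[Kos1]{Kos1} \textsc{\L.~Kosi\'nski}, \textit{Proper holomorphic mappings in the special class of Reinhardt domains}, Ann. Polon. Math. \textbf{92} (2007), 285--297.
\bibitem[Kos2]{Kos2} \textsc{\L.~Kosi\'nski}, \textit{Proper holomorphic mappings between Reinhardt domains in $\CC^2$}, Michigan Math. J. \textbf{58} (2009), 711--721.
\bibitem[Kos3]{Kos3} \textsc{\L.~Kosi\'nski}, \textit{Serre problem for unbounded pseudoconvex Reinhardt domains in $\CC^2$}, arXiv:0904.3877.
\bibitem[Kru]{Kru} \textsc{N.~G.~Kruzhilin}, \textit{Holomorphic automorphisms of hyperbolic Reinhardt domains}, Math. USSR Izv. \textbf{32} (1989), 15--38.
\bibitem[Mok]{Mok} \textsc{N.~Mok}, \textit{The Serre problem on Riemann surfaces}, Math. Ann. \textbf{258} (1981), 145--168.
\bibitem[Nar]{Nar} \textsc{R.~Narasimhan}, \textit{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962), 195--216.
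\bibitem[Oel-Zaf]{OZ} \textsc{K.~Oeljeklaus and D.~Zaffran}, \textit{Steinness of bundles with fiber a Reinhardt bounded domain}, Bull. Soc. Math. France \textbf{134} (2006), 451--473.
\bibitem[Pfl-Zwo]{PZ} \textsc{P.~Pflug and W.~Zwonek}, \textit{The Serre problem with Reinhardt fibers}, Ann. Inst. Fourier \textbf{54} (2004), 129--146.
\bibitem[Poi]{Poi} \textsc{H.~Poincar\'e}, \textit{Sur une classe nouvelle de transcendantes uniformes}, J. Math. Pures Appl. (4) \textbf{6} (1890), 313--365.
\bibitem[Shi1]{Shi1} \textsc{S.~Shimizu}, \textit{Automorphisms and equivalence of bounded Reinhardt domains not containing the origin}, Tohoku Math. J. \textbf{40} (1988), 119--152.
\bibitem[Shi2]{Shi2} \textsc{S.~Shimizu}, \textit{Holomorphic equivalence problem for a certain class of unbounded Reinhardt domains in $\CC^2$}, Osaka J. Math. \textbf{28} (1991), 609--621; II, Kodai Math. J. \textbf{15} (1992), 430--444.
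\bibitem[Sko]{Sko} \textsc{H.~Skoda}, \textit{Fibr\'es holomorphes \`a base et \`a fibre de Stein}, Invent. Math. \textbf{43} (1977), 97--107.
\bibitem[Ste]{Ste} \textsc{J.-L.~Stehl\'e}, \textit{Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques}, S\'eminaire Pierre Lelong 1973/74, Lecture Notes in Math. 474, Springer, 155--179.
\bibitem[Zaf]{Zaf} \textsc{D.~Zaffran}, \textit{Holomorphic functions on bundles over annuli}, Math. Ann. \textbf{341} (2008), 717--733.
\bibitem[Zwo]{Zwo} \textsc{W.~Zwonek}, \textit{On hyperbolicity of pseudoconvex Reinhardt domains}, Arch. Math. \textbf{72} (1999), 304--314.
\end{thebibliography}
\end{document}
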